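\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ho}{\mathbf{H}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pro}{pro}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\defn}{\textbf{Definition.} }
\newcommand{\lem}{\textbf{Lemma.} }
\newcommand{\prop}{\textbf{Proposition.} }
\newcommand{\thm}{\textbf{Theorem.} }
\newcommand{\cor}{\textbf{Corollary.} }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.} }

\title{Bimorphisms in the shape category of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every bimorphism in the shape category of pointed metric continua induces isomorphisms on all homotopy pro-groups, and deduce that the shape category of finite-dimensional pointed continua is balanced. We show that the first statement fails in the shape category of pointed movable continua, and that the pro-category of a complete, cocomplete, balanced category need not be balanced. This settles three problems of Dydak and Ruiz del Portal.
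\end{abstract}

\tableofcontents

\section{Introduction}
This paper asks how close a shape morphism of continua comes to being invertible when it can be cancelled on both sides.

A \emph{bimorphism} is a morphism which is both a monomorphism and an epimorphism. A category is \emph{balanced} if all its bimorphisms are invertible. Dyer and Roitberg \cite{DyR} proved that the homotopy category $\Ho$ of pointed connected CW complexes is balanced, and Dydak \cite{D} gave a shorter proof. Dydak and Ruiz del Portal took up the corresponding questions for pro-homotopy and shape in \cite{DR99,DR04}.

Whitehead's theorem fails in shape theory, so the first question there is whether a bimorphism is a \emph{weak isomorphism}, i.e., induces isomorphisms on all homotopy pro-groups. In the shape category of all pointed connected spaces it is \cite[Theorem~9.4]{DR04}. But a smaller category has fewer objects against which to test cancellation, and so may have more bimorphisms. The following problems are left open in \cite{DR04}.
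\begin{description}
\item[Problem 9.9.] Is every bimorphism in the shape category of pointed metric continua a weak isomorphism?
\item[Problem 9.10.] Is every bimorphism in the shape category of pointed movable metric continua a weak isomorphism?
\item[Problem 1.5.] If $\C$ is a balanced category with coproducts and weak pushouts, is $\pro(\C)$ balanced?
\end{description}
The answers are yes (Theorem~\ref{thm:main}), no (Theorem~\ref{thm:movable}) and no (Theorem~\ref{thm:rings}). From the first we deduce that a bimorphism of continua is invertible whenever its codomain has finite shape dimension (Corollary~\ref{cor:balanced}). We do \emph{not} decide whether it is invertible without that hypothesis.

The difficulty in Problem~9.9 is one of finiteness. To prove that a monomorphism $X\to Y$ is injective on $k$-th homotopy pro-groups, one would like to test it against a tower of wedges of $k$-spheres mapping onto the kernels. These kernels need not be finitely generated, so this tower need not come from a continuum. In fact, a monomorphism of continua need not be a monomorphism of arbitrary towers (Theorem~\ref{thm:mono}).

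We get around this with two observations. First, for a $k$-connected map of finite complexes, the kernel on $\pi_k$ is finitely generated over the fundamental group. The action of that group can be built into a compact test object by adding finitely many circles. Second, once this kernel has been dealt with, the epimorphism property lets us raise the connectivity of every map in the tower by one while keeping the complexes finite.

Here is how the results relate to earlier work. Induction on connectivity, with epimorphisms tested on a double mapping cylinder, is the classical approach to such questions (cf.\ \cite{DyR,D,DR99}). What we add is the construction of compact test objects and of the finite models which make it possible. For $k=1$ the construction uses Mihailova's finite generating set for a fibre product of groups \cite{Mi}. For movable continua, Mor\'on and Ruiz del Portal \cite{MR} showed that every weak isomorphism is a bimorphism and that the category is not balanced. Theorem~\ref{thm:movable} disproves the converse of their first statement. Without the hypotheses on coproducts and weak pushouts, Problem~1.5 was answered negatively in \cite{DR07}. Our example uses Isbell's dominions and zigzags \cite{I}. As far as we know, none of the three problems has been answered before.

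The paper has four further parts.

\textbf{Part~\ref{sec:main}:} We prove that bimorphisms of continua are weak isomorphisms and treat the finite-dimensional case.

\textbf{Part~\ref{sec:movable}:} We give a counterexample for movable continua.

\textbf{Part~\ref{sec:mono}:} We construct a monomorphism of continua which is not a monomorphism of towers.

\textbf{Part~\ref{sec:pro}:} We determine which varieties of algebras have a balanced pro-category, and find a balanced variety which does not.

\subsection{Preliminaries on towers and shape}
We refer to \cite{MS} for pro-categories and shape, and to \cite{H} for homotopy theory. Unless we say otherwise, spaces, maps and homotopies are pointed, and complexes are connected CW complexes. Continua are metrizable.

\subsubsection{}\label{sub:pro}\emph{Pro-categories.}
The objects of $\pro(\C)$ are the inverse systems in $\C$ over directed sets, and
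\[
\Hom(X,Y)=\varprojlim_n\varinjlim_m\Hom_{\C}(X_m,Y_n).
\]
The \emph{towers}, i.e., the systems indexed by the natural numbers, form a full subcategory $\tow(\C)$. We regard objects of $\C$ as constant systems. For $m\ge n$, we write $p_{nm}\colon X_m\to X_n$ and $q_{nm}\colon Y_m\to Y_n$ for the bonding morphisms. A \emph{level morphism} is a natural transformation between systems with the same index set. We use the following standard facts.
\begin{enumerate}
\item[(i)] Passing to a cofinal subsystem does not change the isomorphism type. Every morphism is isomorphic, as an arrow, to a level morphism. For a morphism of towers this can be taken to be a level morphism of towers.
\item[(ii)] Level morphisms $u,v\colon Z\to X$ are equal in $\pro(\C)$ if and only if for each $n$ there is $m\ge n$ with $p_{nm}u_m=p_{nm}v_m$.
\item[(iii)] (Morita's lemma.) A level morphism $f\colon X\to Y$ is invertible if and only if for each $n$ there are $m\ge n$ and $g\colon Y_m\to X_n$ with $gf_m=p_{nm}$ and $f_ng=q_{nm}$.
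\end{enumerate}
By the formula for $\Hom$, it suffices to test the epimorphism property against constant systems.

A tower $K$ of groups or pointed sets is \emph{trivial} if for each $n$ some bonding map $K_m\to K_n$ is constant.

\subsubsection{}\emph{Shape.}
The shape category of pointed continua is equivalent to the full subcategory $\Sh\subset\tow(\Ho)$ of towers of finite complexes. We work with the latter.

An object of $\Sh$ is \emph{finite-dimensional} if it is isomorphic to a tower of finite complexes of bounded dimension. These objects correspond to the continua of finite shape dimension, or equivalently to the shapes of finite-dimensional continua.

An object $X$ is \emph{movable} if for each $n$ there is $m\ge n$ such that, for every $l\ge n$, the morphism $p_{nm}$ factors through $p_{nl}$ in $\Ho$.

A morphism $f$ is a \emph{weak isomorphism} if $\pi_k(f)$ is invertible in the category of pro-groups for every $k\ge1$.

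\section{Bimorphisms of continua}\label{sec:main}
In this part we solve Problem~9.9. We need only the following two properties of a morphism $f\colon X\to Y$ in $\Sh$.
\begin{enumerate}
\item[(M)] If $Z\in\Sh$ is finite-dimensional and $u,v\colon Z\to X$ satisfy $fu=fv$, then $u=v$.
\item[(E)] If $P$ is a finite complex and $a,b\colon Y\to P$ satisfy $af=bf$, then $a=b$.
\end{enumerate}
Both are invariant under isomorphism of arrows.

In \S\ref{sub:models} we introduce the models for $f$ on which the induction runs. In \S\ref{sub:kernel} and \S\ref{sub:cokernel} we apply (M) and (E) to these models, and in \S\ref{sub:induction} we finish the proof.

\subsection{Finite models}\label{sub:models}

\subsubsection{}\defn
Let $f$ be a morphism in $\Sh$ and let $k\ge0$. A \emph{$k$-model} of $f$ consists of finite CW pairs $(B_n,A_n)$ and continuous maps of pairs
\[
q_n\colon(B_{n+1},A_{n+1})\to(B_n,A_n)
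\]
such that
\begin{enumerate}
\item[(i)] the base point is the only vertex of $B_n$, and $A_n$ contains the $k$-skeleton of $B_n$;
\item[(ii)] the inclusion of towers $A\to B$ is isomorphic to $f$ as an arrow of $\Sh$.
\end{enumerate}
The maps $q_n$ need not be cellular. We write $q_{nm}$ for their composites. Each pair $(B_n,A_n)$ is $k$-connected, and a subtower of a $k$-model is again a $k$-model.

\subsubsection{}\label{lem:zero}\lem
Every morphism in $\Sh$ has a $0$-model.
\pf
Take a level representative $f_n\colon X_n\to Y_n$. After collapsing maximal trees, we may assume that each complex has a single vertex, and we may take each $f_n$ cellular. Let $B_n$ be the reduced mapping cylinder of $f_n$ and put $A_n=X_n$.

The restriction to $A_{n+1}$ of the composite $B_{n+1}\to Y_{n+1}\to Y_n\subset B_n$ is homotopic to the bonding map $X_{n+1}\to X_n\subset B_n$. By the homotopy extension property, this composite is homotopic to a map $q_n$ whose restriction to $A_{n+1}$ equals that bonding map. The retractions $B_n\to Y_n$ give the required isomorphism of arrows.
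\qed

\subsection{The first kernel}\label{sub:kernel}
For a $k$-model $(B,A)$ with $k\ge1$, put
\[
K_n=\ker\bigl(\pi_k(A_n)\to\pi_k(B_n)\bigr).
\]
The complex $B_n$ is obtained from $A_n$ by attaching finitely many cells, all of dimension at least $k+1$. The attaching maps of the $(k+1)$-cells generate $K_n$, as a normal subgroup if $k=1$ and as a $\Z[\pi_1(A_n)]$-module if $k\ge2$ (see \cite[Proposition~1.26 and Lemma~4.38]{H}). Thus $K_n$ is finitely generated in the corresponding sense.

\subsubsection{}\label{prop:kernel}\prop
If $f$ satisfies (M) and $(B,A)$ is a $k$-model of $f$ with $k\ge1$, then the tower $(K_n)$ is trivial.
\pf
Put $G_n=\pi_1(A_n)$, a finitely generated group. We use the fact that homotopy classes of maps out of a wedge of circles correspond bijectively to homomorphisms of fundamental groups.

\emph{The case $k=1$.} Let
\[
\Gamma_n=\{(g,g')\in G_n\times G_n : g^{-1}g'\in K_n\}.
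\]
This group is generated by the pairs $(g,g)$, with $g$ in a finite generating set of $G_n$, and the pairs $(1,r)$, with $r$ in a finite normal generating set of $K_n$. Indeed, conjugating $(1,r)$ by $(g,g)$ gives $(1,grg^{-1})$, and $(g,g')=(g,g)(1,g^{-1}g')$.

Choose a finite wedge of circles $Z_n$ and a surjection $\pi_1(Z_n)\to\Gamma_n$. Its two components give maps $u_n,v_n\colon Z_n\to A_n$, which become homotopic in $B_n$. The map $q_n$ induces a homomorphism $\Gamma_{n+1}\to\Gamma_n$. Since $\pi_1(Z_{n+1})$ is free, this homomorphism is covered by a map $Z_{n+1}\to Z_n$.

We obtain a finite-dimensional object $Z\in\Sh$ and level morphisms $u,v\colon Z\to A$ which agree in $B$. By (M), $u=v$. So for each $n$ there is $m$ such that, for every $(g,g')\in\Gamma_m$, the elements $g$ and $g'$ have the same image in $G_n$. Taking $g=1$ shows that $K_m\to K_n$ is trivial.

\emph{The case $k\ge2$.} Choose a finite wedge of circles $W_n$ and a map $w_n\colon W_n\to A_n$ which is surjective on $\pi_1$. Choose a finite set $R_n$ of module generators of $K_n$, and put
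\[
Z_n=W_n\vee\bigvee_{r\in R_n}S^k.
\]
Define $u_n,v_n\colon Z_n\to A_n$ as follows. Both restrict to $w_n$ on $W_n$. On the sphere indexed by $r$, the map $u_n$ represents $r$ and $v_n$ is constant.

These two maps become homotopic in $B_n$. The image of $\pi_k(u_n)$ contains $R_n$ and is stable under $G_n$, so it contains $K_n$. On the other hand $\pi_k(v_n)=0$, because $v_n$ factors through the graph $W_n$.

We now define bonding maps $z_n\colon Z_{n+1}\to Z_n$. On $W_{n+1}$, choose a map into $W_n$ whose composite with $w_n$ is homotopic to $q_nw_{n+1}$. On the sphere indexed by $r\in R_{n+1}$, choose an element of $\pi_k(Z_n)$ which $u_n$ sends to $(q_n)_*r\in K_n$. Checking on each wedge summand gives
\[
u_nz_n\simeq q_nu_{n+1},\qquad v_nz_n\simeq q_nv_{n+1}.
\]
On the spheres, the second relation holds because $\pi_k(v_n)=0$.

Again $Z$ is a finite-dimensional object of $\Sh$, and $u,v\colon Z\to A$ agree in $B$. By (M), for each $n$ there is $m$ with $q_{nm}u_m\simeq q_{nm}v_m$. On $\pi_k$ the right side is zero, and the image of $u_m$ contains $K_m$. Hence $K_m\to K_n$ is zero.
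\qed

\subsection{The next cokernel}\label{sub:cokernel}

\subsubsection{}\label{prop:cokernel}\prop
Suppose that $f$ satisfies (M) and (E), and let $(B,A)$ be a $k$-model of $f$ with $k\ge0$. For each $n$ there is $m\ge n$ such that the image of $\pi_{k+1}(B_m)$ in $\pi_{k+1}(B_n)$ is contained in the image of $\pi_{k+1}(A_n)$.
\pf
Let $D_n=B_n\cup_{A_n}B_n$, and let $i_0,i_1\colon B_n\to D_n$ be the two inclusions. They agree on $A_n$, and $D_n$ is a finite complex. By (E) there is $m\ge n$ with $i_0q_{nm}\simeq i_1q_{nm}$. Thus every $y\in\pi_{k+1}(B_n)$ which comes from $B_m$ satisfies
\begin{equation}\label{eq:double}
(i_0)_*y=(i_1)_*y.
\end{equation}

Suppose first that $k=0$. Let $G=\pi_1(B_n)$ and let $S\subset G$ be the image of $\pi_1(A_n)$. Van Kampen's theorem gives a homomorphism $\pi_1(D_n)\to G*_SG$ under which $i_0$ and $i_1$ induce the two inclusions of $G$. The two copies of $G$ in this amalgamated product meet exactly in $S$. So \eqref{eq:double} implies $y\in S$.

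Now suppose that $k\ge1$. Let $\tilde B_n$ be the universal cover of $B_n$ and let $\tilde A_n$ be the preimage of $A_n$. The space $\tilde A_n$ is connected, since $\pi_1(A_n)\to\pi_1(B_n)$ is onto. The union $\tilde D_n=\tilde B_n\cup_{\tilde A_n}\tilde B_n$ is a covering space of $D_n$.

As $k+1\ge2$, passing to these covers does not change $\pi_{k+1}$. By \eqref{eq:double}, the Hurewicz image $h(y)\in H_{k+1}(\tilde B_n)$ has the same image in $H_{k+1}(\tilde D_n)$ under both inclusions. The Mayer--Vietoris sequence then shows that
\begin{equation}\label{eq:hom}
h(y)\ \text{lies in the image of}\ H_{k+1}(\tilde A_n)\to H_{k+1}(\tilde B_n).
\end{equation}

If $k\ge2$, then $\tilde A_n$ is simply connected and $(\tilde B_n,\tilde A_n)$ is $k$-connected. The relative Hurewicz map
\[
\pi_{k+1}(\tilde B_n,\tilde A_n)\to H_{k+1}(\tilde B_n,\tilde A_n)
\]
is therefore an isomorphism. By \eqref{eq:hom}, $y$ maps to zero in its domain, and so $y$ comes from $\pi_{k+1}(A_n)$.

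If $k=1$, then $\pi_1(\tilde A_n)=K_n$. By Proposition~\ref{prop:kernel}, we can choose $n'\ge n$ with $K_{n'}\to K_n$ trivial. Apply the argument leading to \eqref{eq:hom} at level $n'$. It gives $m\ge n'$ such that the Hurewicz image of every $y'\in\pi_2(B_{n'})$ coming from $B_m$ lifts to $H_2(\tilde A_{n'})$.

The map $\tilde A_{n'}\to\tilde A_n$ covering $q_{nn'}$ is trivial on $\pi_1$, so it factors through the universal cover of $\tilde A_n$. Its image in $H_2(\tilde A_n)$ therefore consists of spherical classes. Since $\pi_2(\tilde B_n)\cong H_2(\tilde B_n)$, the image of $y'$ in $\pi_2(B_n)$ comes from $\pi_2(A_n)$.
\qed

\subsection{Raising the connectivity}\label{sub:induction}

\subsubsection{}\label{prop:step}\prop
If $f$ satisfies (M) and (E) and has a $k$-model, then it has a $(k+1)$-model.
\pf
Let $(B,A)$ be a $k$-model. We first show that the tower $\pi_{k+1}(B_n,A_n)$ is trivial. Given $n$, choose $m$ as in Proposition~\ref{prop:cokernel}. Then $\pi_{k+1}(B_m)\to\pi_{k+1}(B_n,A_n)$ is constant.

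If $k=0$, this suffices, since $\pi_1(B_m)\to\pi_1(B_m,A_m)$ is onto. If $k\ge1$, use Proposition~\ref{prop:kernel} to choose $l\ge m$ with $K_l\to K_m$ trivial. The boundary of an element of $\pi_{k+1}(B_l,A_l)$ lies in $K_l$. So the image of this element at level $m$ comes from $\pi_{k+1}(B_m)$, and its image at level $n$ is trivial.

After passing to a subtower, we may assume that every $q_n$ induces the constant map on $\pi_{k+1}$ of the pairs. Let $A'_n$ be the union of $A_n$ and the $(k+1)$-skeleton of $B_n$.

Each cell of $A'_{n+1}$ outside $A_{n+1}$ has a characteristic map
\[
(D^{k+1},S^k)\to(B_{n+1},A_{n+1}).
\]
Since $A_{n+1}$ is connected, this is freely homotopic, as a map of pairs, to a pointed map. Its composite with $q_n$ is therefore homotopic as a map of pairs to a map into $A_n$. By the compression criterion \cite[\S4.1]{H}, the homotopy can be taken relative to $S^k$.

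Do this for each such cell, and extend the homotopy over $B_{n+1}$. We obtain $q'_n\simeq q_n$ relative to $A_{n+1}$, with
\[
q'_n(A'_{n+1})\subset A_n.
\]
Replacing $q_n$ by $q'_n$ changes neither $A$ nor $B$ as an object of $\Sh$, and it makes $(A'_n)$ into a tower. The inclusion $A\to A'$ is invertible by Morita's lemma, applied to the maps $q'_n\colon A'_{n+1}\to A_n$. Hence $(B,A')$, with the maps $q'_n$, is a $(k+1)$-model of $f$.
\qed

\subsubsection{}\label{thm:main}\thm
Let $f\colon X\to Y$ be a morphism in $\Sh$ satisfying (M) and (E). Then $f$ is a weak isomorphism, and $\Hom(Z,X)\to\Hom(Z,Y)$ is bijective for every finite-dimensional $Z\in\Sh$.

In particular, every bimorphism in the shape category of pointed metric continua is a weak isomorphism.
\pf
By Lemma~\ref{lem:zero} and Proposition~\ref{prop:step}, $f$ has a $k$-model for every $k$. Fix $d\ge1$ and take a $(d+1)$-model. By cellular approximation, $[L,A_n]\to[L,B_n]$ is bijective for all $n$ and all complexes $L$ of dimension at most $d$.

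Taking $L=S^d$ shows that $\pi_d(f)$ is invertible. If $Z$ is a tower of complexes of dimension at most $d$, taking $L=Z_m$ and applying $\varprojlim_n\varinjlim_m$ gives the second claim.
\qed

\subsubsection{}\label{cor:balanced}\cor
A bimorphism $f\colon X\to Y$ of $\Sh$ with $Y$ finite-dimensional is invertible. Moreover, the shape category of finite-dimensional pointed continua is balanced.
\pf
By Theorem~\ref{thm:main} with $Z=Y$, there is $g\colon Y\to X$ with $fg=\id_Y$. Then $fgf=f$, and cancelling $f$ gives $gf=\id_X$.

A bimorphism of the full subcategory of finite-dimensional objects satisfies (M) and (E), and its domain is one of the objects allowed in (M). So the same proof applies to it.
\qed

\section{Movable continua}\label{sec:movable}
The test objects of Proposition~\ref{prop:kernel} need not be movable, even when $X$ and $Y$ are. We now show that Theorem~\ref{thm:main} fails if only movable test objects are allowed. The example is a surjective endomorphism of the infinite torus whose kernel is the dyadic solenoid.

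We write $\T$ for the circle group. For $Z\in\Sh$, we write
\[
H^1(Z)=\varinjlim_nH^1(Z_n;\Z)=\Hom(Z,\T).
\]

\subsection{An endomorphism of the infinite torus}

\subsubsection{}\label{lem:div}\lem
If $Z\in\Sh$ is movable, then no nonzero element of $H^1(Z)$ is divisible by every power of $2$.
\pf
Let $x\in H^1(Z_n;\Z)$ represent an element divisible by every power of $2$. Choose $m\ge n$ as in the definition of movability.

Given $j$, there is $l\ge n$ such that $p_{nl}^*x$ is divisible by $2^j$ in $H^1(Z_l;\Z)$. Since $p_{nm}$ factors through $p_{nl}$, the class $p_{nm}^*x$ is also divisible by $2^j$. This holds for all $j$, and $H^1(Z_m;\Z)$ is finitely generated and free. Hence $p_{nm}^*x=0$.
\qed

\subsubsection{}\label{thm:movable}\thm
The map
\[
f\colon\T^{\mathbb N}\to\T^{\mathbb N},\qquad f(z)_i=z_iz_{i+1}^{-2},
\]
is a bimorphism in the shape category of pointed movable metric continua, but is not a weak isomorphism.
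\pf
The map is represented by the level morphism $f_n\colon\T^{n+1}\to\T^n$ given by the same formula. The bonding maps forget the last coordinate. They have sections, so both towers are movable.

Each $f_n$ has a continuous pointed section: given $y\in\T^n$, put $z_{n+1}=1$ and then $z_i=y_iz_{i+1}^2$ for $i=n,\dots,1$. Suppose that $af=bf$, where $a$ and $b$ are morphisms to a complex $P$. For large $n$, they have representatives $a_n,b_n\colon\T^n\to P$ with $a_nf_n\simeq b_nf_n$. Composing with the section gives $a_n\simeq b_n$. Thus $f$ is an epimorphism.

For $Z\in\Sh$, the set $\Hom(Z,\T^{\mathbb N})$ is the group $H^1(Z)^{\mathbb N}$, and composition with $f$ is the homomorphism
\[
(x_i)_i\longmapsto(x_i-2x_{i+1})_i.
\]
In an element of its kernel, every $x_i$ is divisible by all powers of $2$. If $Z$ is movable, the kernel is zero by Lemma~\ref{lem:div}. Thus $f$ is a monomorphism in the movable category.

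Finally, the kernel of $\pi_1(f_n)\colon\Z^{n+1}\to\Z^n$ is generated by $(2^n,\dots,2,1)$. These kernels form the tower
\[
\Z\xleftarrow{\ 2\ }\Z\xleftarrow{\ 2\ }\Z\xleftarrow{\ 2\ }\cdots,
\]
which is not trivial. By Morita's lemma, $\pi_1(f)$ is not invertible.
\qed

\section{Monomorphisms of continua and of towers}\label{sec:mono}
Every epimorphism of $\Sh$ is an epimorphism of $\tow(\Ho)$, because maps and homotopies out of a finite complex land in finite subcomplexes. If the same were true of monomorphisms, then Problem~9.9, and the question left open in the introduction, would reduce to questions about $\tow(\Ho)$. In this part we show that it is not.

In \S\ref{sub:diag} we construct a nontrivial tower $T$ whose bonding maps factor through reduced diagonals. As in Taylor's example of a cell-like map which is not a shape equivalence \cite{T}, the nontriviality comes from the Adams self-map of a Moore space. In \S\ref{sub:wedge} we show that the inclusion of the wedge of $T$ and a solenoid into their product is the desired example.

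\subsection{A tower factoring through diagonals}\label{sub:diag}
We write $\Delta\colon L\to L\wedge L$ for the reduced diagonal of a space $L$.

\subsubsection{}\label{lem:T}\lem
There are finite simply connected complexes $T_n$ and maps
\[
m_n\colon T_{n+1}\wedge T_{n+1}\to T_n\qquad(n\ge0)
\]
such that, in the tower with bonding maps $t_n=m_n\Delta$, no composite $T_n\to T_0$ is nullhomotopic.
\pf
Fix an odd prime $p$. By \cite[Theorem~1.7]{A}, there are a Moore space $M=S^{c-1}\cup_pe^c$, an integer $e>0$ and a map $\Sigma^eM\to M$ which induces an isomorphism in complex $K$-theory. After suspending, we may assume that $c\ge3$ and that $e$ divides $c$. Iterating then gives a $K$-theory isomorphism $M\wedge S^c\to M$.

Let $h_*$ be reduced mod $p$ complex $K$-homology. Its coefficients form a graded field, and it has K\"unneth isomorphisms. The degree $p$ map of a sphere is zero on $h_*$, so the pinch map $M\to S^c$ is surjective on $h_*$. In particular $h_*(M)\ne0$, and the composite
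\[
\mu\colon M\wedge M\to M\wedge S^c\to M
\]
is surjective on $h_*$.

Let $T_n$ be the product of $2^n$ copies of $M$, and put
\[
m_n(x\wedge y)=\bigl(\mu(x_{2i-1}\wedge y_{2i})\bigr)_{1\le i\le2^n}.
\]
The composite $T_n\to T_0=M$ is the quotient map onto the smash power $M^{\wedge2^n}$, followed by smash powers of $\mu$. All of these maps are surjective on $h_*$, so the composite is essential.
\qed

\subsection{The wedge and the product}\label{sub:wedge}

\subsubsection{}\label{sub:equiv}\emph{Maps into $S^1\vee L$.}
For a finite complex $L$, let $\Z$ act on $\Z_+\wedge L=\bigvee_{i\in\Z}L$ by shifting the summands. The space
\[
E(L)=\R\times_{\Z}(\Z_+\wedge L)
\]
is a bundle over $S^1$ with a section. This section, together with the summand $0$ of the fibre over the base point, gives a homotopy equivalence $S^1\vee L\to E(L)$ which is natural in $L$.

Let $N$ be a finite complex and let $\omega\colon\pi_1(N)\to\Z$ be a homomorphism. Denote the associated principal $\Z$-cover of $N$ by $N^\omega$; it need not be connected. The components of the space of pointed maps $N\to S^1$ are contractible. Consequently, there is a bijection $u\mapsto\tilde u$ between
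\begin{itemize}
\item homotopy classes of maps $N\to S^1\vee L$ whose projection to $S^1$ induces $\omega$, and
\item equivariant homotopy classes of equivariant maps $N^\omega\to\Z_+\wedge L$.
\end{itemize}
In the second description, maps and homotopies send the fibre over the base point to the wedge point. The bijection is natural in $N$ and $L$, and we need two of its properties.
\begin{enumerate}
\item[(a)] The composite of $\tilde u$ with the fold map $\Z_+\wedge L\to L$ is, up to equivariant homotopy, the pullback to $N^\omega$ of the projection of $u$ to $L$.
\item[(b)] Let $u,v\colon N\to S^1\vee L'$ induce the same $\omega$. Compose both with $d\vee t\colon S^1\vee L'\to S^1\vee L$, where $d$ is the map of degree $d$. The composites have equivariant representatives whose smash product lands in the summands of $(\Z\times\Z)_+\wedge L\wedge L$ indexed by the $(i,j)$ with $d\mid i-j$.
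\end{enumerate}
The first is immediate. The second holds because $d\vee t$ corresponds to the map $E(L')\to E(L)$ given by $[r,i\wedge x]\mapsto[dr,di\wedge t(x)]$.

\subsubsection{}\label{thm:mono}\thm
Let $X_n=S^1\vee T_n$ and $Y_n=S^1\times T_n$, with bonding maps of degree $2$ on $S^1$ and equal to $t_n$ on $T_{n+1}$. The inclusion $f\colon X\to Y$ is a monomorphism of $\Sh$, but not of $\tow(\Ho)$.
\pf
Let $Z\in\Sh$ and let $u,v\colon Z\to X$ satisfy $fu=fv$. Fix $n$ and write $L=T_{n+1}$. We must show that $u$ and $v$ give the same morphism $Z\to X_n$.

Choose a term $N$ of $Z$ and representatives $u',v'\colon N\to X_{n+1}$ which become homotopic in $Y_{n+1}$. They induce the same $\omega\colon\pi_1(N)\to\Z$, and their projections to $L$ are homotopic. Consider the equivariant map
\[
w=\tilde u'\wedge\tilde v'\colon N^\omega\to(\Z\times\Z)_+\wedge L\wedge L.
\]
Let $\sigma_1$ and $\sigma_2$ be the maps from its codomain to $\Z_+\wedge L\wedge L$ induced by the two projections $\Z\times\Z\to\Z$.

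The map $\sigma_1w$ is the smash product of $\tilde u'$ with the fold of $\tilde v'$. By \S\ref{sub:equiv}(a), we may replace the latter by the fold of $\tilde u'$. Arguing in the same way for $\sigma_2w$, we obtain equivariant homotopies
\begin{equation}\label{eq:diag}
\sigma_1w\simeq(\id\wedge\Delta)\tilde u',\qquad
\sigma_2w\simeq(\id\wedge\Delta)\tilde v'.
\end{equation}

Since $N$ is finite, $N^\omega$ is the union of the translates of a compact set. Hence there is an integer $b\ge0$ such that $w$ lands in the summands $(i,j)$ with $|i-j|\le b$. Let $\rho$ be the equivariant retraction which collapses all the other summands, so that $\rho w=w$.

Choose $l$ with $d=2^{l-n-1}>b$ and $l\ge n+1$. On some later term $N'$ of $Z$, the morphisms $u$ and $v$ have representatives with values in $X_l$ which become homotopic in $Y_l$, and whose composites into $X_{n+1}$ are homotopic to the pullbacks of $u'$ and $v'$. Let $w'$ be the pullback of $w$ to the cover of $N'$.

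By \S\ref{sub:equiv}(b), $w'$ is equivariantly homotopic to a map $w''$ landing in the summands with $d\mid i-j$. Then
\[
w'=\rho w'\simeq\rho w'',
\]
and $\rho w''$ lands in the summands with $i=j$. On these summands $\sigma_1=\sigma_2$, so $\sigma_1w'\simeq\sigma_2w'$.

By \eqref{eq:diag}, the maps $(\id\vee\Delta)u'$ and $(\id\vee\Delta)v'$ become homotopic on $N'$. The bonding map $X_{n+1}\to X_n$ is $(2\vee m_n)(\id\vee\Delta)$, so $u$ and $v$ agree as morphisms $Z\to X_n$. Thus $f$ is a monomorphism of $\Sh$.

For the second claim, let $j_m,j'_m\colon T_m\to X_m$ be the maps given by the inclusions of the summands $0$ and $1$ into the fibre of $E(T_m)$. They become homotopic in $Y_m$, as they have the same projections to $S^1$ and to $T_m$. Their composites into $X_0$ are given by the map $T_m\to T_0$, followed by the inclusions of the summands $0$ and $2^m$. These composites are not homotopic: lifting to the universal cover, which is equivalent to $\Z_+\wedge T_0$, and projecting to the summand $0$ gives an essential map in the first case and a constant map in the second.

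Now put $Z_n=\bigvee_{m\ge n}T_m$, with the inclusions as bonding maps. The maps $p_{nm}j_m$ and $p_{nm}j'_m$ assemble to level morphisms $u,v\colon Z\to X$ in $\tow(\Ho)$. We have $fu=fv$, but $u\ne v$ by \S\ref{sub:pro}(ii).
\qed

\section{Pro-categories of balanced categories}\label{sec:pro}
We turn to Problem~1.5. By a \emph{variety} we mean the category of all algebras for a set of finitary operations and identities, possibly with many sorts. A variety is complete and cocomplete, and its monomorphisms are the injective homomorphisms.

In \S\ref{sub:criterion} we characterize the varieties whose pro-category is balanced. In \S\ref{sub:rings} we apply the criterion to graded rings.

\subsection{A criterion}\label{sub:criterion}

\subsubsection{}\defn
Let $A\subset B$ be algebras in a variety. The \emph{dominion} $\Dom(A,B)$ of \cite{I} is the equalizer of the two homomorphisms $B\to B\sqcup_AB$. It consists of the elements at which any two homomorphisms out of $B$ must agree if they agree on $A$. We put
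\[
D^0(A,B)=B,\qquad D^{j+1}(A,B)=\Dom\bigl(A,D^j(A,B)\bigr).
\]
A homomorphism $B\to B'$ which carries $A$ into $A'$ carries $\Dom(A,B)$ into $\Dom(A',B')$.

\subsubsection{}\label{prop:criterion}\prop
Let $\C$ be a variety. Then $\pro(\C)$ is balanced if and only if, for every inclusion $A\subset B$ in $\C$, there is a finite $j$ with $D^j(A,B)=A$. If this condition fails, there is a noninvertible bimorphism of $\pro(\C)$ between towers.
\pf
Given $A\subset B$, let $D$ be the tower $(D^j(A,B))_j$, and let $f\colon A\to D$ be the inclusion. The composite $A\to D\to B$ is a monomorphism of $\pro(\C)$, since filtered colimits of injections are injections. So $f$ is a monomorphism.

Two morphisms from $D$ to an object of $\C$ can be represented on a common $D^j$. If they agree on $A$, they agree on $D^{j+1}$. So $f$ is also an epimorphism. By Morita's lemma, $f$ is invertible only if some $D^j$ equals $A$. This proves that the condition is necessary, as well as the last claim.

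Conversely, assume the condition, and let $f\colon X\to Y$ be a level morphism which is a bimorphism of $\pro(\C)$. Let $I_n\subset Y_n$ be the image of $f_n$. We show that both $X\to I$ and $I\to Y$ are invertible.

The two projections from the system $(X_n\times_{Y_n}X_n)_n$ to $X$ agree after composition with $f$, so they are equal. By \S\ref{sub:pro}(ii), for each $n$ there is $m\ge n$ such that $p_{nm}$ factors as
\[
X_m\twoheadrightarrow I_m\xrightarrow{\ g\ }X_n.
\]
Since $X_m\to I_m$ is onto, $f_ng$ is the bonding map $I_m\to I_n$. Thus $X\to I$ is invertible by Morita's lemma.

The two maps $Y_n\to Y_n\sqcup_{I_n}Y_n$ agree after composition with $f_n$. As $f$ is an epimorphism, there is $m\ge n$ with $q_{nm}(Y_m)\subset\Dom(I_n,Y_n)$.

We claim that for all $n$ and $j$ there is $m\ge n$ with $q_{nm}(Y_m)\subset D^j(I_n,Y_n)$. Suppose that $m$ works for $j$, and choose $l\ge m$ with $q_{ml}(Y_l)\subset\Dom(I_m,Y_m)$. The homomorphism $q_{nm}\colon Y_m\to D^j(I_n,Y_n)$ carries $I_m$ into $I_n$. It therefore carries $\Dom(I_m,Y_m)$ into $D^{j+1}(I_n,Y_n)$, so $l$ works for $j+1$. The claim follows by induction.

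Taking $j$ with $D^j(I_n,Y_n)=I_n$, we get $q_{nm}(Y_m)\subset I_n$. So $I\to Y$ is invertible by Morita's lemma.
\qed

\subsection{Connected graded rings}\label{sub:rings}

\subsubsection{}\label{thm:rings}\thm
Let $\C$ be the category of commutative $\mathbb N$-graded rings whose degree zero part is $\Z$. Then $\C$ is complete, cocomplete and balanced, but neither $\pro(\C)$ nor $\tow(\C)$ is balanced.
\pf
The category $\C$ is a variety with one sort for each positive degree. To see that it is balanced, it suffices to show that every epimorphism $g\colon A\to B$ is surjective.

Write $A_+$ and $B_+$ for the parts of positive degree, and put $\bar B=B/g(A_+)B$. The quotient map $B\to\bar B$ and the composite $B\to\Z\to\bar B$ agree after composition with $g$. They are therefore equal, which means that $B_+=g(A_+)B$. Induction on the degree now shows that $g$ is onto.

Next, let $t$ have degree $1$, and put
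\[
A=\Z[t],\qquad B_n=\Z[t]+t^n\Q[t]\quad(n\ge1).
\]
We claim that $B_{2n+1}\subset\Dom(A,B_n)$. Let $g$ and $h$ be homomorphisms out of $B_n$ which agree on $A$. Given integers $a$ and $b\ne0$, and $m\ge2n+1$, put
\[
x=\frac{t^n}{b},\qquad y=bt,\qquad z=\frac{a\,t^{m-n-1}}{b}.
\]
These elements lie in $B_n$, while $y$, $xy$ and $yz$ lie in $A$. Hence
\[
g(xyz)=g(x)h(yz)=g(x)g(y)h(z)=h(xy)h(z)=h(xyz).
\]
Since $xyz=(a/b)t^m$, this proves the claim.

By induction, $D^j(A,B_1)$ contains $B_{2^{j+1}-1}$ for every $j$, and so is never equal to $A$. Proposition~\ref{prop:criterion} completes the proof.
\qed

\end{document}
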